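\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\co{\colon\thinspace}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{An elementary proof of the surgery presentation\\
of contact $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
By a theorem of Ding and Geiges, contact $(\pm 1)$--surgeries on Legendrian
links in the standard $3$--sphere yield all closed, connected contact
$3$--manifolds. We give a proof that needs no classification of contact
structures, no $h$--principle and no convex surface theory. The main step is a
short construction of a supporting open book from a random sum of Gaussians,
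by means of the Lov\'asz local lemma.
\end{abstract}

\noindent {\bf Mathematics Subject Classification (2020).}
Primary 57K33; Secondary 53D35, 57R65.

\vspace{2mm}

\noindent {\bf Keywords.} Contact surgery, Legendrian link, open book,
local lemma.

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented $3$--manifold. A {\it contact
structure} on $M$ is a plane field $\xi=\ker\alpha$, where $\alpha$ is a
global $1$--form with $\alpha\wedge d\alpha>0$. The basic example is the
{\it standard structure} $\xi_0$ on $S^3\subset\C^2$, which consists of the
complex lines tangent to the sphere. A knot tangent to $\xi$ is called
{\it Legendrian}. The planes of $\xi$ frame such a knot, and Dehn surgery with
coefficient $\pm1$ in this framing leads to a new contact manifold. This
operation is {\it contact $(\pm1)$--surgery}~\cite{dige01}.

We give a new proof of the following theorem of Ding and Geiges~\cite{dige04}.

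\begin{thm}
\label{thm:main}
Every closed, connected contact $3$--manifold $(M,\xi)$ is the result of
contact $(\pm1)$--surgery on some Legendrian link in $(S^3,\xi_0)$.
\end{thm}

The earlier proofs known to us are of two kinds. Those of the first kind rest
on Eliashberg's classification of overtwisted contact
structures~\cite{elia89}. They include the original proof, which also uses
classification results for tight structures~\cite{elia92,hond00}, and the two
shorter proofs of Ding, Geiges and Stipsicz~\cite{dgs04}, one of which goes
through a theorem of Etnyre and Honda~\cite{etho02}.

Those of the second kind start from Giroux's theorem that every contact
structure is supported by an open book~\cite{giro02}, and factor the monodromy
into Dehn twists. See Avdek~\cite{avde13}, and \cite{ksv} for a recent
development of this approach. Giroux's theorem, in turn, has been proved with
convex surfaces and a uniqueness theorem for tight structures~\cite{giro02},
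with convex hypersurface theory~\cite{bchh}, and, by Giroux and Mohsen, with
Donaldson's quantitative transversality theory~\cite{dona96,imp00,giro02}.

In both cases the deduction can be made brief, but only because the difficulty
lies in the theorem being quoted. The proof below is of the second kind. Its
advantage is that the deep input is replaced by a direct argument of about two
pages (Sections \ref{section:peak} and~\ref{section:exist}). From contact
geometry we use only the theorems of Darboux and Gray, together with the
tightness of the standard $\R^3$, which serves solely to check that our
surgeries fit the usual definition. The one substantial topological input is
that Dehn twists generate the mapping class group of a surface.

The idea is a dimension count. The open book will be given by the argument of
a function $f\co M\to\C$, a sum of Gaussians of small width~$\eps$. All we need
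is that $f$ and its complex derivative along $\xi$ are nowhere small together.
These are {\it four} real quantities, so with random coefficients they are
$\delta$--small at a given point with probability $O(\delta^4)$. It suffices to
test them on a net of mesh $\delta\eps$. Since $M$ has dimension {\it three},
each test interacts with only about $\delta^{-3}$ others. The Lov\'asz local
lemma, whose short proof we include, then shows that all tests can be passed
at once.

This use of the local lemma is the new ingredient; we know of no earlier
instance of it. It replaces both the quantitative Sard theorem and the
iterative globalisation in Donaldson's method. The rest is borrowed, although
we give the proofs. The Gaussians are those of Donaldson~\cite{dona96}, in the
contact version of Ibort, Mart\'{\i}nez-Torres and Presas~\cite{imp00}. That
their sums define open books is due to Giroux and
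Mohsen~\cite[Thm.~10]{giro02}. Multiplying them by affine functions to keep a
$1$--jet away from zero is an idea of Auroux~\cite{auro02}. Shiffman and
Zelditch~\cite{shze03} asked for a probabilistic proof of Donaldson's
transversality, and pointed to the dependence between small regions as the
obstacle. The material of Sections \ref{section:prelim}
and~\ref{section:dehn} is standard.

\section{Contact surgery and open books}
\label{section:prelim}

Write $S^1=\R/2\pi{\mathbb Z}$, and let $W=\R\times S^1\times\R$ have
coordinates $(x,y,z)$ and contact form $dz+x\,dy$. It is covered by the
standard $\R^3$, and so it is tight~\cite{benn83}. A {\it standard
neighbourhood} of a Legendrian knot is a contactomorphic copy of
\[ N_a=\{x^2+z^2\le a^2\}\subset W\]
with the knot as its core. Let $\mu$ be the meridian of $N_a$. The contact
framing is given by the longitude $\lambda=\{x=a,\ z=0\}$. A contact
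$(\pm1)$--surgery replaces $N_a$ by a solid torus with meridian
$\mu\pm\lambda$, and extends the contact structure so that it is tight on this
solid torus. The outcome does not depend on the
choices~\cite[Prop.~7]{dige01}; our extensions will be explicit.

An {\it open book} $(B,\theta)$ on $M$ consists of a non-empty link $B$ and a
submersion $\theta\co M\setminus B\to S^1$ which, on a tubular neighbourhood
$B\times D^2$, is the angle of polar coordinates $(r,\theta)$ on~$D^2$. By
Ehresmann's theorem $\theta$ is a fibration. The closure $\Sigma$ of a fibre is
a {\it page}; it is cooriented by $d\theta$.

Extending $\partial_\theta$ from $B\times D^2$ to a vector field on which
$d\theta=1$, we obtain a return map $\psi\co\Sigma\to\Sigma$ equal to the
identity near $\partial\Sigma$. This identifies $M$ and its open book with
\[ M(\Sigma,\psi)=\Sigma\times[0,2\pi]/\!\sim\,,\]
where $(p,2\pi)\sim(\psi(p),0)$ and each circle over a point of
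$\partial\Sigma$ is collapsed. Up to diffeomorphism this open book depends
only on the isotopy class of $\psi$ relative to the boundary. The page is
connected, since $\psi$ permutes its components transitively and fixes those
with boundary.

Call a $1$--form $\beta$ on $M$, contact or not, {\it adapted} to $(B,\theta)$
if
\begin{equation}
\label{eq:adapted}
d\theta\wedge d\beta>0\ \text{ on } M\setminus B,\qquad
\beta\wedge r\,dr\wedge d\theta>0\ \text{ along } B.
\end{equation}
The second condition says that $\beta$ is positive on $B=\partial\Sigma$. The
open book {\it supports} $\xi$ if $\xi$ has an adapted contact form. Part (i)
of the next lemma goes back to Thurston and Winkelnkemper~\cite{thwi75}, and
part (ii) is due to Giroux~\cite{giro02}.

\begin{lem}
\label{lem:unique}
{\rm (i)} Let $\beta$ be adapted and $r_0>0$ small. Let $\chi(r)$ be
non-decreasing, equal to $r^2$ near $B$, and equal to $1$ outside
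$\{r<r_0\}$. Then $\beta+K\chi\,d\theta$ is an adapted contact form for all
large~$K$.

{\rm (ii)} Contact structures supported by the same open book are isotopic.
\end{lem}

\noindent {\bf Proof.}
Take $r_0$ so small that the second inequality in (\ref{eq:adapted}) holds for
$r\le r_0$. The form $\alpha=\beta+K\chi\,d\theta$ is adapted, and
\[ \alpha\wedge d\alpha=\beta\wedge d\beta+
K\bigl(\chi\,d\theta\wedge d\beta+\chi'\,\beta\wedge dr\wedge d\theta\bigr).\]
Both terms in the bracket are non-negative. The first is positive off $B$ and
the second along~$B$. This proves~(i). It also shows that if $\beta$ is
contact, so is $\alpha$ for every $K\ge0$.

Given adapted contact forms $\alpha_0$ and $\alpha_1$, their convex
combinations are adapted, and one choice of $\chi$ and $K$ serves for all of
them. Hence the polygonal path through $\alpha_0$, $\alpha_0+K\chi\,d\theta$,
$\alpha_1+K\chi\,d\theta$, $\alpha_1$ consists of contact forms. Gray's
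theorem gives~(ii).\qed

\section{Peak functions}
\label{section:peak}

Fix a contact form $\alpha$ for $\xi$, with Reeb field $R$, and a complex
structure $J$ on $\xi$ compatible with $d\alpha$. Give $M$ the metric that
equals $\frac12d\alpha(\cdot,J\cdot)$ on $\xi$ and has $R$ as unit normal
to~$\xi$. Cover $M$ by the interiors of finitely many closed balls, choose a
unit section $X$ of $\xi$ on each, and put
\[ Z=\tfrac12(X-iJX),\qquad \oZ=\tfrac12(X+iJX).\]
On overlaps these fields change by factors of modulus~$1$, so $|Zf|$ and
$|\oZ f|$ are globally defined for $f\co M\to\C$. The letter $C$ denotes
positive constants that depend only on these data. In particular, they do not
depend on the point $p$ or the parameters $\eps,\delta$ below.

\begin{lem}
\label{lem:phase}
For $p\in M$, let $\ell$ denote the distance from~$p$. There are smooth
functions $w,\varphi\co M\to\C$ of $C^2$--norm at most $C$ such that
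$|Zw|(p)=1$ and
\[ |w|+|\oZ w|+|d\varphi-i\alpha|\le C\ell,\qquad
|\oZ\varphi|\le C\ell^2,\qquad
\ell^2/C\le-\operatorname{Re}\varphi\le C\ell^2.\]
\end{lem}

\noindent {\bf Proof.}
Take coordinates centred at $p$ in which $\alpha=dz+x\,dy-y\,dx$, with
$J\partial_x=\partial_y$ at~$p$. Such charts exist with size and derivative
bounds uniform in~$p$: start from a finite Darboux atlas, and compose with the
maps
\[ (x,y,z)\longmapsto(x-x_0,\ y-y_0,\ z-z_0+x_0y-y_0x)\]
and with elements of a compact subset of $\mathrm{SL}(2,\R)$ acting on
$(x,y)$. All of these preserve the form. In the chart set
\[ w=x+iy,\qquad \varphi=iz-z^2-\tfrac12|w|^2.\]
Only the bound on $\oZ\varphi$ is not immediate. The section
$\oZ_0=\partial_{\overline w}-\frac i2w\,\partial_z$ of $\xi\otimes\C$
satisfies $\oZ_0\varphi=izw=O(\ell^2)$. Up to a factor of modulus~$1$, the
field $\oZ$ differs from $\oZ_0$ by a section of $\xi\otimes\C$ of size
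$O(\ell)$, and $d\varphi|_\xi=O(\ell)$. So $\oZ\varphi=O(\ell^2)$.

To obtain functions on $M$, take a fixed cut-off function $0\le\rho\le1$ in the
chart, equal to $1$ near the origin, and use $\rho w$ and
$\rho\varphi+\rho-1$.\qed

\vspace{2mm}

Let $0<\eps<1$. A {\it peak function} at $p$ is a function
\[ s=hE,\qquad\text{where}\quad h=a+bw/\eps,\quad E=e^{\varphi/\eps^2},\]
with complex coefficients $|a|,|b|\le1$. It oscillates rapidly along~$R$. To
discount the oscillation we use the derivative
$\nabla g=dg-i\eps^{-2}g\,\alpha$.

\begin{lem}
\label{lem:peak}
With $t=\ell/\eps$, every peak function satisfies
\[ |s|+\eps|\nabla s|+\eps^2|\nabla(Zs)|+|\oZ s|\le Ce^{-t}.\]
\end{lem}

\noindent {\bf Proof.}
We have $Zs=h_1E$ with $h_1=Zh+\eps^{-2}hZ\varphi$. Here
$|Z\varphi|\le C\eps t$, because $\alpha(Z)=0$. Write $\lesssim$ for an
inequality up to a factor $C(1+t)^2$. Lemma~\ref{lem:phase} gives
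\[ |h|,\,|\oZ h|\lesssim1,\qquad |dh|,\,|h_1|\lesssim\eps^{-1},\qquad
|dh_1|\lesssim\eps^{-2},\]
\[ |\nabla E|=\eps^{-2}|d\varphi-i\alpha|\,|E|\lesssim\eps^{-1}|E|,\qquad
|\oZ E|\lesssim|E|.\]
Now apply the product rule $\nabla(gE)=E\,dg+g\nabla E$. The powers of $1+t$
are absorbed by $|E|\le e^{-t^2/C}$.\qed

\vspace{2mm}

For $0<\sigma<1$, a {\it $\sigma$--net} is a maximal subset of $M$ with mutual
distances at least~$\sigma$. Every point of $M$ lies within $\sigma$ of the
net. By comparing volumes, a ball of radius $n\sigma$, $n\ge1$, contains at
most $Cn^3$ points of the net.

Choose an $\eps$--net $P$, and for each $p\in P$ a peak function $s_p$ with
coefficients $a_p,b_p$. Put
\[ f=\sum_{p\in P}s_p.\]
If $t_p$ is the function $t$ belonging to $p$, the count just made gives
$\sum_pe^{-t_p/2}\le C$. Hence, whatever the coefficients,
\begin{equation}
\label{eq:upper}
|f|+\eps|\nabla f|+\eps^2|\nabla(Zf)|+|\oZ f|\le C.
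\end{equation}

\section{Existence of open books}
\label{section:exist}

We begin with the local lemma of Erd\H{o}s and Lov\'asz~\cite{erlo75} and its
usual proof.

\begin{lem}
\label{lem:local}
Let $A_1,\ldots,A_n$ be events of probability at most~$\kappa$. Suppose that
each $A_i$ has at most $D\ge1$ `neighbours' among the others, and is
independent of the joint outcome of the rest. If $4\kappa D\le1$, then with
positive probability none of the events occurs.
\end{lem}

\noindent {\bf Proof.}
Let $G_S$ be the event that no $A_j$ with $j\in S$ occurs. We show by
induction on $|S|$ that $\Prob(A_i\cap G_S)\le2\kappa\,\Prob(G_S)$ for
$i\notin S$. Let $S'$ be $S$ with the neighbours of $i$ removed. Then
\[ \Prob(G_S)\ge\Prob(G_{S'})-\sum_{j\in S\setminus S'}\Prob(A_j\cap G_{S'})
\ge(1-2\kappa D)\,\Prob(G_{S'})\ge\tfrac12\Prob(G_{S'}),\]
since either the sum is empty or the inductive hypothesis applies to~$S'$.
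Therefore $\Prob(A_i\cap G_S)\le\Prob(A_i\cap G_{S'})\le
\kappa\,\Prob(G_{S'})\le2\kappa\,\Prob(G_S)$. Adding one index at a time, we
get $\Prob(G_{\{1,\ldots,n\}})\ge(1-2\kappa)^n>0$.\qed

\vspace{2mm}

For a function $g\co M\to\C$, write $\|g\|=|g|+\eps|Zg|$. This is again a
function on~$M$. The next proposition is the main step.

\begin{prop}
\label{prop:lower}
There is a $\delta>0$ such that, for every sufficiently small $\eps$, some
choice of coefficients makes $\|f\|\ge\delta$ on all of~$M$.
\end{prop}

\noindent {\bf Proof.}
Let $0<\delta<\frac12$, put $L=2\log(1/\delta)>1$, and choose a
$\delta\eps$--net~$P'$. For $q\in P'$, let $f_q$ be the sum of those $s_p$ for
which $p$ lies within $L\eps$ of~$q$. By Lemma~\ref{lem:peak},
\[ \|f-f_q\|(q)\le C\sum_{t_p(q)>L}e^{-t_p(q)}\le Ce^{-L/2}=C\delta.\]
As $\alpha$ is real, the rate of change of $|g|$ is at most $|\nabla g|$ for
any function~$g$. So (\ref{eq:upper}) shows that $\|f\|$ has Lipschitz
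constant at most $C/\eps$. Together these facts give a constant $C_0$,
independent of $\eps$, $\delta$ and the coefficients, such that
\[ \|f\|\ge\|f_q\|(q)-C_0\delta\quad
\text{on the ball of radius $\delta\eps$ about $q$.}\]
These balls cover $M$. Choose all $a_p,b_p$ independently and uniformly in the
unit disc. It is enough to avoid all the events
\[ A_q=\bigl\{\|f_q\|(q)\le(C_0+1)\delta\bigr\},\qquad q\in P'.\]

To bound the probability of $A_q$, pick $p\in P$ within $\eps$ of $q$, and fix
all coefficients except $(a,b)=(a_p,b_p)$. The pair
$(f_q,\eps Zf_q)(q)\in\C^2$ is then a complex affine function of $(a,b)$, with
linear part
\[ (a,b)\longmapsto E\cdot\bigl(h,\ bZw+\eps^{-1}hZ\varphi\bigr),\qquad
h=a+bw/\eps,\]
evaluated at~$q$. The determinant is $E^2Zw$. Since $\ell(q)\le\eps$,
Lemma~\ref{lem:phase} shows that its modulus is at least $1/C$ for
small~$\eps$. The event $A_q$ confines the pair to a ball of radius
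$(C_0+1)\delta$ in $\C^2=\R^4$. Thus
\[ \Prob(A_q)\le\kappa:=C\delta^4.\]

The event $A_q$ involves none of the coefficients that enter the events
$A_{q'}$ with $q'$ more than $2L\eps$ from~$q$. So it has at most
\[ D:=C(L/\delta)^3\]
neighbours. The product $\kappa D=C\delta\log^3(1/\delta)$ does not depend on
$\eps$ and tends to $0$ with~$\delta$. Fix $\delta$ with $4\kappa D\le1$, and
apply Lemma~\ref{lem:local}.\qed

\begin{prop}[Giroux]
\label{prop:exist}
The contact structure $\xi$ is supported by an open book.
\end{prop}

\noindent {\bf Proof.}
Take $f=u+iv=re^{i\theta}$ from Proposition~\ref{prop:lower}, and let
$B=f^{-1}(0)$. Consider the smooth $3$--form
\[ Q=(u\,dv-v\,du)\wedge d\alpha+\alpha\wedge du\wedge dv.\]
Off $B$ it equals $r^3\,d\theta\wedge d(\alpha/r)$. (The use of $\alpha/r$
follows Giroux~\cite{giro20}.) On the positive frame $(R,X,JX)$ it takes the
value
\[ 2\operatorname{Im}(\overline f\,Rf)+|Zf|^2-|\oZ f|^2.\]
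Since $Rf=i\eps^{-2}f+(\nabla f)(R)$, the bound (\ref{eq:upper}) yields
\[ \eps^2Q(R,X,JX)\ge2|f|^2+\eps^2|Zf|^2-C\eps\ge\tfrac12\delta^2-C\eps.\]
We fix $\eps$ so small that $Q>0$. No other property of $f$ will be used.

Along $B$ we have $\alpha\wedge du\wedge dv>0$. So $B$ is a link transverse to
$\xi$, it has a neighbourhood $B\times D^2$ on which $f$ is the projection,
and the second condition in (\ref{eq:adapted}) holds. Off $B$, positivity of
$Q$ says that $\theta$ is a submersion and that $d(\alpha/r)$ is an area form
on its fibres. By Stokes' theorem the fibres cannot be closed surfaces, so
$B\ne\emptyset$. Thus $(B,\theta)$ is an open book.

It remains to remove the pole of $\alpha/r$. Let $Y$ be the tangent field of
$B$ with $\alpha(Y)=1$. The covector $i_Yd\alpha$ vanishes on $Y$, so there is
a function $g>0$ on $M$ with $g=1$ and $dg=i_Yd\alpha$ along~$B$. Replace
$(\alpha,f)$ by $(g\alpha,gf)$. This multiplies $Q$ by $g^3$, leaves
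$(B,\theta)$ unchanged, and achieves $i_Yd\alpha=0$. Now the $3$--forms
$du\wedge d\alpha$ and $dv\wedge d\alpha$ vanish along $B$, because $Y$ is in
their kernel. Hence
\[ d\theta\wedge d\alpha=r^{-2}(u\,dv-v\,du)\wedge d\alpha\]
is bounded. For small $\eta>0$, the contact form
$\alpha'=\alpha/\sqrt{r^2+\eta}$ therefore satisfies
\[ (r^2+\eta)^{3/2}\,d\theta\wedge d\alpha'=Q+\eta\,d\theta\wedge d\alpha>0\]
on $M\setminus B$, and so it is adapted.\qed

\section{Dehn twists and contact surgeries}
\label{section:dehn}

We shall find an open book for $(S^3,\xi_0)$ with the same page as the one
just constructed, and then change its monodromy by surgery.

Let $\Sigma$ be a compact, connected, oriented surface with non-empty
boundary. Call a simple closed curve $c$ in its interior {\it good} if every
component of $\Sigma\setminus c$ meets $\partial\Sigma$. We use the theorem of
Dehn and Lickorish (\cite{lick62}, \cite[Ch.~4]{fama12}) in the following
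form.

\begin{quote}
{\it Every diffeomorphism of $\Sigma$ equal to the identity near
$\partial\Sigma$ is isotopic, relative to the boundary, to a product of right-
and left-handed Dehn twists along good curves.}
\end{quote}

\noindent The restriction to good curves is harmless. Any other curve bounds a
subsurface, and the twist along it is either trivial or, by the chain
relation~\cite[Prop.~4.12]{fama12}, a product of twists along non-separating
curves.

Suppose that $\psi$ and good curves $c_1,\ldots,c_n$ are given, $n\ge0$.
Choose a collar $U=[0,\frac12]\times\partial\Sigma$ that misses the curves and
on which $\psi$ is the identity. Give it coordinates $(r,t)$, where $t\in S^1$
runs positively along each component of $\partial\Sigma=\{r=0\}$. Near each
$c_j$ choose oriented coordinates $(x,y)$ with $y\in S^1$ and $c_j=\{x=0\}$.
The following is the construction of~\cite{thwi75}, arranged so as to make the
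curves Legendrian.

\begin{lem}
\label{lem:model}
Let $0<\theta_1<\cdots<\theta_n<2\pi$. There is an adapted contact form
$\alpha$ on $M(\Sigma,\psi)$ with
\begin{align*}
\alpha&=(1-r^2)\,dt+K\chi(r)\,d\theta&&\text{over } U,\\
\alpha&=x\,dy+K\,d\theta&&\text{near each } c_j\times\{\theta_j\}.
\end{align*}
Here $K>0$ and $\chi$ are as in Lemma~\ref{lem:unique}, with $r_0\le\frac14$.
\end{lem}

\noindent {\bf Proof.}
Let $\mathcal B$ be the set of $1$--forms on $\Sigma$ that equal
$(1-r^2)\,dt$ on $U$ and have positive differential in the interior
of~$\Sigma$. It is convex and invariant under~$\psi^*$.

For each $j$ it contains a form equal to $x\,dy$ near~$c_j$. To see this, take
any $1$--form $\gamma$ given by these two formulae near $U$ and near~$c_j$.
Each component $S$ of $\Sigma\setminus(U\cup c_j)$ borders on $U$, and
$\gamma$ vanishes along $c_j$, so $\int_Sd\gamma>0$ by Stokes' theorem. Also,
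$d\gamma>0$ near the frontier of~$S$. Hence $S$ has an area form with the same
integral that agrees with $d\gamma$ outside a compact set. Its difference from
$d\gamma$ has a compactly supported primitive on $S$, which we add
to~$\gamma$. Without a curve, the same argument shows
$\mathcal B\ne\emptyset$.

By convexity there is a smooth path $\beta_\theta$ in $\mathcal B$ that equals
the $j$th of these forms for $\theta$ near $\theta_j$, is constant near $0$
and $2\pi$, and has $\beta_{2\pi}=\psi^*\beta_0$. It defines an adapted
$1$--form on $M(\Sigma,\psi)$. Apply Lemma~\ref{lem:unique}(i).\qed

\vspace{2mm}

The next lemma is usually obtained by positive stabilisation~\cite{giro02}. We
argue directly.

\begin{lem}
\label{lem:sphere}
Every $\Sigma$ is the page of an open book supporting $(S^3,\xi_0)$.
\end{lem}

\noindent {\bf Proof.}
First let $\Sigma$ have genus $g$ and connected boundary. On $S^3$ put
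$F=z_1^2+z_2^{2g+1}$, $B=F^{-1}(0)$ and $\theta=\arg F$. The flow
$(e^{(2g+1)is}z_1,e^{2is}z_2)$ preserves $\xi_0$ and is positively transverse
to it, so its generator $R$ is the Reeb field of a contact form for~$\xi_0$.
We have $d\theta(R)=4g+2>0$, which is the first condition
in~(\ref{eq:adapted}). Along $B$ the kernel of $dF$ on $\C^2$ is the complex
line $\C R\ne\xi_0$. So $dF|_{\xi_0}$ is a complex isomorphism, which gives the
second condition. The page is the fibre surface of the $(2,2g+1)$--torus knot,
which has genus~$g$~\cite{miln68}.

It remains to show how to add a boundary component to a page without changing
the contact manifold. By Lemma~\ref{lem:unique}(ii) we may use the form
$\alpha$ of Lemma~\ref{lem:model}, with $n=0$. On one annulus of $U$ choose a
complex function $G(r,t)$ that equals $e^{it}$ for $r\le\frac14$, equals $1$
near $r=\frac12$, and has a single zero, which is non-degenerate. By the
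winding numbers, this zero has index $+1$ for the orientation $dt\wedge dr$
of~$\Sigma$. Regard $G$ as a function on the solid torus over the annulus,
extend it by $1$, and put
\[ B'=B\cup G^{-1}(0),\qquad \theta'=\theta+\arg G.\]
In the solid torus $d\alpha=2r\,dt\wedge dr+K\chi'\,dr\wedge d\theta$, and
$\arg G=t$ wherever $\chi'\ne0$. Hence
\[ d\theta'\wedge d\alpha=d\theta\wedge d\alpha+
K\chi'\,dt\wedge dr\wedge d\theta>0.\]
Near the core, $\theta'$ is the argument of the normal coordinate
$re^{i(\theta+t)}$, and the second condition in (\ref{eq:adapted}) is
unchanged. Near the circle $G^{-1}(0)$ it is the argument of $Ge^{i\theta}$,
and that condition reads
$\alpha\wedge dt\wedge dr=K\,d\theta\wedge dt\wedge dr>0$. So $(B',\theta')$
is an open book to which $\alpha$ is adapted. The interior of the new page is
the graph $\theta=-\arg G$ over the interior of the old one with a point
removed. It has the same genus and one more boundary component.\qed

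\vspace{2mm}

The last step is the contact version of Lickorish's observation~\cite{lick62}
that a Dehn twist can be effected by surgery, cf.\ Gay~\cite{gay02}.

\vspace{2mm}

\noindent {\bf Proof of Theorem~\ref{thm:main}.}
By Proposition~\ref{prop:exist}, $\xi$ is supported by an open book
$M(\Sigma,\psi)$. By Lemma~\ref{lem:sphere}, $\xi_0$ is supported by an open
book $M(\Sigma,\psi_0)$ with the same page. Up to isotopy, write
\[ \psi=\psi_0\circ T_n\circ\cdots\circ T_1,\]
where $T_j$ is a right- or left-handed Dehn twist along a good curve~$c_j$.
Give $M(\Sigma,\psi_0)$ the contact form $\alpha$ of Lemma~\ref{lem:model}. By
Lemma~\ref{lem:unique}(ii) this contact manifold is $(S^3,\xi_0)$. Near
$c_j\times\{\theta_j\}$ we have $\alpha=dz+x\,dy$ with $z=K(\theta-\theta_j)$.
So these curves form a Legendrian link, with disjoint standard neighbourhoods
$N_a$ for small~$a$.

Consider one component, and let $0<\eta<a/2$. Represent $T_j$ by
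$(x,y)\mapsto(x,y+\tau(x))$, where $\tau$ is monotone, $\tau=0$ for
$x\le-\eta$, $\tau=\pm2\pi$ for $x\ge\eta$, and $\tau'$ is even. Then
\[ T_j^*(x\,dy)=x\,dy+d\sigma,\qquad
\sigma(x)=\int_{-\eta}^xs\,\tau'(s)\,ds.\]
The function $\sigma$ vanishes for $|x|\ge\eta$, and $|\sigma|\le2\pi\eta$.

Cut $N_a$ along $\{z=0\}$ and glue the lower half back to the upper half
by~$T_j$. Call the result $N'$; nothing has changed near the boundary. Let
$\rho(z)$ be $0$ for $z\le-a/2$ and $1$ near $z=0$. Define $\alpha'$ to be
$\alpha+d(\rho\sigma)$ on the lower half and $\alpha$ everywhere else. This
form is smooth across the cut. On each half $d\alpha'=d\alpha$, and $\alpha'$
is a contact form once $\eta$ is so small that $1+\rho'\sigma>0$.

We check that this is a contact $(\pm1)$--surgery. The map
\[ (x,y,z)\longmapsto
\begin{cases}
(x,\ y,\ z+\rho(z)\sigma(x))&\text{on the lower half,}\\
(x,\ y-\tau(x),\ z+\sigma(x))&\text{on the upper half}
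\end{cases}\]
respects the gluing, embeds $N'$ in $W$, and pulls $dz+x\,dy$ back
to~$\alpha'$. Its image is the product of the $y$--circle with a disc in the
$(x,z)$--plane. So $N'$ is a tight solid torus. Its meridian is the curve
given by $y=0$ on the lower half of $\partial N_a$ and by $y=\tau(x)$ on the
upper half. This curve represents $\mu\pm\lambda$, as required.

Perform this surgery on every component of the link. Since we have reglued
along the page $\theta=\theta_j$ by $T_j$ for each $j$, the resulting manifold
is
\[ M(\Sigma,\psi_0\circ T_n\circ\cdots\circ T_1)\cong M(\Sigma,\psi).\]
The new contact form is adapted to this open book, because we have altered
neither $d\alpha$ on any of the pieces nor $\alpha$ near~$B$. By
Lemma~\ref{lem:unique}(ii), the surgered contact manifold is $(M,\xi)$.\qed

\end{document}
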